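# Learning high-dimensional controlled dynamical systems: reduction to two order parameters, thresholds and exact recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urbani recently introduced a teacher-student model of neural ordinary differential equations driven by a Gaussian force field. He derived dynamical mean field equations for its online training, in which all pairs of training epochs are coupled. We prove that the training dynamics has no memory in high dimension. It follows an explicit map of the plane, with vanishing relative error at each of exp(√d) epochs. We obtain the critical learning rate in closed form and prove exact recovery of the teacher at large finite dimension for short observation windows. For long windows we exhibit a trap that prevents learning. Training at fixed norm succeeds for every window, even from a dimension-independent number of trajectories. With a sign symmetry, online training at fixed norm takes order log d epochs.

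## 1 Introduction

A neural ordinary differential equation [2] involves two dynamics. The state evolves in *inference time* at fixed parameters, and the parameters evolve in *training time* under a gradient that is propagated backward along the state trajectory. When both the state and the parameters are high-dimensional, few examples can be solved.

Urbani [1] proposed a solvable family. A teacher system is driven by a Gaussian field that depends on a hidden control vector. A student with the same field sees the endpoints of trajectories and adjusts its own control by online stochastic gradient descent (SGD). The main result of [1] is a dynamical mean field theory (DMFT), obtained from a path integral and checked against simulations. Its unknowns depend on two inference times and two epochs, and it describes a number of epochs that stays fixed as the dimension grows.

This leaves three questions:

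- Can the limit be proved, and is the memory across epochs needed?
- For which learning rates does the student reach the teacher, and how fast?
- How does success depend on the observation window?

### 1.1 Related Literature

DMFT for asymmetric random networks goes back to [3], and rigorous versions to [4]. The uncontrolled version of the present system is studied in [5]. Recent work proves large-size limits for the training of residual networks [6] and develops a mean field theory of Bayesian learning in recurrent networks [7]. To our knowledge, [1] is the only previous analysis of the model considered here.

Low-dimensional descriptions of online learning are classical for feed-forward models [8, 9]. The closest in form to ours is the planar state evolution of Chandrasekher, Pananjady and Thrampoulidis [10], for regression with a fresh Gaussian design at each step. Here only the initial condition is fresh. The same field is reused at all times and epochs, so the control becomes correlated with it.

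For a fixed control we use Gaussian conditioning [11], which has been applied to backpropagation in [12] and to optimization of Gaussian random functions in [13]. Difficulties of long-horizon training, including collapse under the squared loss, are discussed in [14, 15]. Our trap is an exactly solvable instance of that collapse.

### 1.2 Contribution

Our main result, Theorem 1, describes the stochastic gradient at all controls simultaneously, including controls that depend on the field. It is the gradient of an explicit loss plus a delocalized noise of explicit length. Training therefore reduces to a planar map (Corollary 2).

We then obtain the critical learning rate and bounds valid for all training times (Theorem 4), success at short windows and failure at long ones (Theorem 5), and recovery at every window for fixed-norm training (Theorem 6). The last theorem also treats a finite dataset, a direction left open in [1]. It proves, for fixed-norm training, the log d timescale anticipated there.

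## 2 The model and the training pipeline

We use the noiseless matched model of [1], with states divided by $\sqrt d$ and controls by $\sqrt{d_\theta}$.

### 2.1 The force field

Let
$$G(X,Y)=\sum_{p\ge1,\,k\ge0}g_{pk}X^pY^k,\qquad g_{pk}\ge0,\tag{2.1}$$
be a polynomial of degree $p_*$ in $X$. For $x\in\mathbb R^d$ and $\theta\in\mathbb R^{d_\theta}$, set
$$r(x,\theta)=W\phi(x,\theta),\qquad \phi(x,\theta)=\bigoplus_{p,k}\sqrt{g_{pk}}\;x^{\otimes p}\otimes\theta^{\otimes k},\tag{2.2}$$
where $W$ has $d$ rows and independent $\mathcal N(0,1/d)$ entries. Since $\phi(x,\theta)\cdot\phi(x',\theta')=G(x\cdot x',\theta\cdot\theta')$, this is the Gaussian field of [1].

The confinement $\hat\mu:\mathbb R\to\mathbb R$ is smooth, and $\hat\mu(\rho^2)/\rho^{p_*-1}\to\infty$ as $\rho\to\infty$. The example simulated in [1] is
$$G(X,Y)=g_1XY+\tfrac12g_2X^2,\qquad\hat\mu(X)=X.\tag{2.3}$$

### 2.2 The Teacher, the Student and the training objective

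Index $a=0$ denotes the teacher, whose control $\theta_0=\theta^*$ is a fixed unit vector. Index $a=1$ denotes the student, with control $\theta_1=\theta$. Both start from the same $z$, uniform on the unit sphere:
$$\dot x_a=-\hat\mu(|x_a|^2)x_a+r(x_a,\theta_a),\qquad x_a(0)=z.\tag{2.4}$$
The loss is $L(\theta;z)=\frac12|x_1(T)-x_0(T)|^2$. Its gradient is given by the adjoint field $\pi$, with $\pi(T)=x_1(T)-x_0(T)$:
$$-\dot\pi=-\hat\mu\,\pi-2\hat\mu'\,(x_1\cdot\pi)x_1+D_x\phi^\top W^\top\pi,\qquad\nabla L=\int_0^TD_\theta\phi^\top W^\top\pi\,dt.\tag{2.5}$$
All coefficients in (2.5) are evaluated along the student trajectory.

### 2.3 Online learning

Let $\sigma=d_\theta/d$, let $\eta$ be the learning rate of [1], and put $\gamma=\eta/\sigma$. With independent samples $z_\alpha$ and $\theta(0)$ uniform on the unit sphere,
$$\theta(\alpha+1)=\theta(\alpha)-\gamma\nabla L(\theta(\alpha);z_\alpha).\tag{2.6}$$
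We write
$$m=\theta\cdot\theta^*,\qquad q=|\theta|^2,\qquad\omega=q-m^2,\qquad\delta=\theta-\theta^*,\qquad\Delta=|\delta|^2.$$
A subscript $+$ denotes the value after one update.

### 2.4 High-dimensional asymptotics

We fix $G,\hat\mu,T,\sigma$ and a ball $\mathcal B$ centered at $\theta^*$, of any radius at least 3. The positive constants $c,K$ may depend on these and change from line to line. They never depend on $d$, which is assumed large. "With high probability" (whp) means with probability tending to one as $d\to\infty$.

## 3 Models: two variants

**Fixed-norm training.** Since $|\theta^*|=1$, one can train on the sphere:
$$\theta_+=\frac{\theta-\gamma g}{|\theta-\gamma g|},\qquad g=(1-\theta\theta^\top)\nabla L(\theta;z_\alpha).\tag{3.1}$$

**Empirical risk minimization.** One can replace $L(\theta;z_\alpha)$ in (3.1) by $L_n(\theta)=\frac1n\sum_{i=1}^nL(\theta;z_i)$. The same $n$ trajectories are then reused at every step.

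## 4 Methods

### 4.1 The reduced DMFT equations

Fix $(m,q)$ with $q\ge m^2$, and put $Q_{ab}=\theta_a\cdot\theta_b$. Time integrals run over $[0,T]$ unless limits are shown. We denote by $G_{ab}$, $G'_{ab}$ and $\dot G_{ab}$ the values of $G$, $\partial_XG$ and $\partial_YG$ at $(C_{ab}(t,s),Q_{ab})$.

**Inference dynamics.** The forward equations are
$$R_a(t,s)=\mathbf 1_{s\le t}\exp\Big(-\int_s^t\hat\mu(C_{aa}(\tau,\tau))\,d\tau\Big),\tag{4.1}$$
$$C_{ab}(t,s)=R_a(t,0)R_b(s,0)+\iint R_a(t,t')R_b(s,s')G_{ab}(t',s')\,dt'ds'.\tag{4.2}$$

**Adjoint dynamics.** For pairs $f=(f_0,f_1)$ of bounded functions on $[0,T]$, define
$$[f,\tilde f]=\big(f_0(0)+f_1(0)\big)\big(\tilde f_0(0)+\tilde f_1(0)\big)+\sum_{a,b}\iint f_a(t)G_{ab}(t,s)\tilde f_b(s)\,dt\,ds.$$
Let $\mathsf R_a(t)$ be the pair whose component $a$ is $R_a(t,\cdot)$ and whose other component is zero. The pair $\Lambda(t)=(\Lambda_0(t,\cdot),\Lambda_1(t,\cdot))$ solves the linear equation
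$$\begin{aligned}\Lambda(t)&=R_1(T,t)\big(\mathsf R_1(T)-\mathsf R_0(T)\big)+\int R_1(\tau,t)\,\mathsf J(\tau)\,d\tau,\\ \mathsf J(\tau)&=\sum_b\int\Lambda_b(\tau,s)G'_{1b}(\tau,s)\mathsf R_b(s)\,ds-2\hat\mu'(C_{11}(\tau,\tau))\,[\Lambda(\tau),\mathsf R_1(\tau)]\,\mathsf R_1(\tau).\end{aligned}\tag{4.3}$$
The adjoint correlation solves
$$\Pi(t,s)=[\Lambda(t),\Lambda(s)]+\iint R_1(t',t)R_1(s',s)G'_{11}(t',s')\Pi(t',s')\,dt'ds'.\tag{4.4}$$

**Learning dynamics.** Four functions of $(m,q)$ result:
$$\begin{gathered}\ell=\tfrac12(C_{00}+C_{11}-2C_{10})(T,T),\\ A=\iint\Lambda_1\dot G_{11},\qquad B=\iint\Lambda_0\dot G_{10},\qquad N=\iint\Pi\,\dot G_{11}.\end{gathered}\tag{4.5}$$

### 4.2 The learning map

**Theorem 1.** *Equations (4.1)–(4.4) have a unique solution with $C,\Lambda,\Pi$ continuous, and it depends smoothly on $(m,q)$. Moreover $A=2\partial_q\ell$ and $B=\partial_m\ell$, so that $\nabla_\theta\ell=A\theta+B\theta^*$.*

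*Let $\xi(\theta;z)=\nabla L(\theta;z)-\nabla\ell(\theta)$ and $\varepsilon_d=d^{-1/13}$. With probability at least $1-e^{-cd}$ over $W$, simultaneously for all $\theta\in\mathcal B$,*
$$|\mathbb E_z\xi|\le\varepsilon_d|\delta|,\qquad\mathbb E_z\big|\,|\xi|-\sqrt{\sigma N}\,\big|\le\varepsilon_d|\delta|,\tag{4.6}$$
*and $z\mapsto\xi$ is $K|\delta|$-Lipschitz.*

Define a map of the half-plane $\omega\ge0$ by
$$\boxed{\;\Psi(m,\omega)=\Big((1-\gamma A)\,m-\gamma B,\;\;(1-\gamma A)^2\omega+\gamma^2\sigma N\Big).\;}\tag{4.7}$$

**Corollary 2.** *Whp, at every epoch $\alpha\le e^{\sqrt d}$ of (2.6) with $\theta(\alpha)\in\mathcal B$,*
$$m_+=\Psi_1+O(\varepsilon_d\sqrt\Delta),\qquad\omega_+=\Psi_2+O(\varepsilon_d\Delta),\qquad L=\ell+O(\varepsilon_d\Delta).\tag{4.8}$$

We use four standard facts [16].

- *Lévy's inequality.* A 1-Lipschitz function on the unit sphere of $\mathbb R^d$ deviates from its mean by more than $t$ with probability at most $2e^{-cdt^2}$.
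- *Gaussian isoperimetry.* If $\mathbb P(W\in\mathcal A)\ge\frac12$, the Frobenius distance from $W$ to $\mathcal A$ exceeds $t$ with probability at most $e^{-dt^2/2}$.
- *Singular values.* For $n_1\ge n_2$, those of a standard Gaussian $n_1\times n_2$ matrix lie within $\sqrt{n_2}+t$ of $\sqrt{n_1}$, except with probability $2e^{-t^2/2}$.
- *Hanson–Wright.* Let $w\sim\mathcal N(0,I/d)$, $\|H\|\le K$ and $\operatorname{rank}H\le Kd$. Then $\mathbb P(|w^\top Hw-\operatorname{tr}H/d|>t)\le2e^{-cdt^2}$ for $t\le1$.

*Proof of Corollary 2.* Let $\theta^\perp=\theta-m\theta^*$. Call an epoch *good* if the following hold:

- the components of $\xi$ along $\theta^*$ and $\theta^\perp$ are $O(\varepsilon_d|\delta|)$;
- $|\xi|=\sqrt{\sigma N}+O(\varepsilon_d|\delta|)$;
- $L=\ell+O(\varepsilon_d\Delta)$.

We have $L-\ell=\int_0^1\delta\cdot\xi(\theta^*+\tau\delta)\,d\tau$, and $z_\alpha$ is independent of $(W,\theta(\alpha))$. By Theorem 1 and Lévy's inequality, an epoch is therefore bad with conditional probability at most $e^{-d^{4/5}}$.

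The update is $\theta_+=(1-\gamma A)\theta-\gamma B\theta^*-\gamma\xi$. Project it on $\theta^*$ and on the orthogonal complement. Since $\omega\le\Delta$ and $N\le K\Delta$, (4.8) holds at every good epoch. A union bound finishes the proof. ∎

Sections 4.3–4.6 prove Theorem 1.

### 4.3 Dimension-free bounds

Each block of $W$ is a multilinear form, whose value at fixed unit vectors is $\mathcal N(0,1/d)$. The product of the unit spheres has a net of fixed small mesh and size $e^{Kd}$. Hence the event $\mathcal G$ that all blocks have multilinear norm at most a large constant has probability at least $1-e^{-cd}$.

On $\mathcal G$, the field $r$ and its derivatives are bounded on bounded sets. The growth of $\hat\mu$ then gives $|x_a(t)|\le K$. By Gronwall's lemma, $x_a$, $\pi$, $L$ and their derivatives of any fixed order in $(t,z,\theta)$ are bounded for bounded $z,\theta$.

### 4.4 The forward process at a fixed control

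Fix a deterministic $\theta\in\mathcal B$ and two independent samples $z^1,z^2$. Superscripts $i,j$ label the samples. Put $\kappa=d^{-1/3}$ and $M=\lceil1/\kappa\rceil$, so that $\sqrt{M/d}=O(\kappa)$. The sign $\simeq$ means equality up to $O(\kappa)$ in norm, uniformly in the time arguments, on an event contained in $\mathcal G$ of probability at least $1-e^{-cM}$.

We use the following form of Gaussian conditioning. Suppose $W$ is applied to a sequence of vectors, each determined by the earlier answers and by independent data. Gram–Schmidt produces orthonormal vectors $e_1,e_2,\dots$; when a query lies in the previous span, we add an arbitrary new direction. By induction and rotation invariance, the $We_l$ are independent $\mathcal N(0,I/d)$ vectors. Given them, $W$ is still an independent Gaussian matrix on the orthogonal complement of the $e_l$.

Apply this to the $M$-step Euler schemes of the four trajectories $x_a^i$. They query $W$ at $O(M)$ feature vectors. Let $\mathsf P$ be the projector onto the span of the resulting $e_l$. The singular value bound gives
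$$\mathsf PW^\top W\mathsf P\simeq\mathsf P,\qquad\mathsf PW^\top z^i\simeq0,\qquad z^1\cdot z^2\simeq0.$$
In particular $\|W\mathsf P\|\le2$.

On $\mathcal G$, the Euler schemes are within $O(\kappa)$ of the true trajectories, and $\phi$ and $W\phi$ are Lipschitz. Write $\phi_a^i(t)=\phi(x_a^i(t),\theta_a)$ and $F_a^i=W\phi_a^i$. Then
$$\mathsf PW^\top F_a^i\simeq\phi_a^i,\qquad F_a^i\cdot z^j\simeq0,\qquad F_a^i(t)\cdot F_b^j(s)\simeq G\big(x_a^i(t)\cdot x_b^j(s),Q_{ab}\big).\tag{4.9}$$

Solve (2.4) by variation of constants and take scalar products. For $i=j$, the overlaps $x_a^i(t)\cdot x_b^j(s)$ solve (4.1)–(4.2) up to $O(\kappa)$. For $i\ne j$, they solve (4.2) without its first term.

These equations are stable. Suppose two bounded functions solve them with errors $\kappa$ and $\kappa'$. Their largest difference $e(\tau)$ on $[0,\tau]^2$ satisfies
$$e(\tau)\le\kappa+\kappa'+K\int_0^\tau e,$$
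so $e\le K(\kappa+\kappa')$. The approximate solutions obtained as $d\to\infty$ are thus a Cauchy sequence, which proves existence and uniqueness of $C$. Since $G(0,\cdot)=0$, the same estimate shows that overlaps between different samples are small:
$$x_a^i(t)\cdot x_b^j(s)\simeq\mathbf 1_{i=j}\,C_{ab}(t,s).\tag{4.10}$$

The derivative of the right side of (4.2) with respect to $C$ obeys the same causal bound, so the identity minus this derivative is invertible. By the implicit function theorem, $C$ is smooth in $(m,q)$ and in the $g_{pk}$. Equations (4.3) and (4.4) are linear Volterra equations in $T-t$. They too have unique continuous solutions, which are smooth in the parameters.

### 4.5 The backward process at a fixed control

Condition on the forward Euler schemes. Then $W\mathsf P$ is known, and $W(1-\mathsf P)=\tilde W(1-\mathsf P)$ for an independent copy $\tilde W$ of $W$.

The Euler schemes for $\pi^1,\pi^2$ make $O(M)$ adaptive queries to $\tilde W^\top$. Their iterates are therefore of the form $\sum_ly_le'_l$, where the $e'_l$ are orthonormal and the vectors $w_l=\tilde W^\top e'_l$ are independent $\mathcal N(0,I/d)$. Write $w(y)=\sum_ly_lw_l$.

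Let $\mathsf H,\mathsf H'$ be the matrices $(1-\mathsf P)D_x\phi$ at two student Euler points, or else the matrices $(1-\mathsf P)D_\theta\phi$. They are fixed by the conditioning and have bounded norm. Apply Hanson–Wright on a net of size $e^{KM}$ in $(y,y')$, and take a union bound over the $O(M^2)$ pairs of points. Uniformly in $|y|,|y'|\le K$,
$$\mathsf H^\top w(y)\cdot\mathsf H'^\top w(y')\simeq(y\cdot y')\,\operatorname{tr}(\mathsf H^\top\mathsf H')/d.$$
For $x$-derivatives, $D_x\phi(x,\theta)^\top D_x\phi(x',\theta)$ equals $\partial_XG\cdot I$ plus a bounded matrix of rank one. Removing $\mathsf P$ changes the trace by $O(M)$. So the normalized trace is $\partial_XG+O(M/d)$. For $\theta$-derivatives it is likewise $\sigma\partial_YG+O(M/d)$.

Let $\mathcal S$ be the span of $z^1,z^2$ and the range of $W\mathsf P$. It has dimension $O(M)$. In the case of $x$-derivatives, $v\cdot\mathsf H^\top w(y)$ is a centered Gaussian of variance at most $K/d$ for fixed bounded $y$ and unit $v\in\mathcal S$. Another net shows that the projection of $\mathsf H^\top w(y)$ on $\mathcal S$ is uniformly $O(\kappa)$.

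Along the true trajectories, define
$$\zeta_x^i=D_x\phi^\top(1-\mathsf P)W^\top\pi^i,\qquad\zeta_\theta^i=D_\theta\phi^\top(1-\mathsf P)W^\top\pi^i.$$
The operators acting on $\pi^i$ have the form $Dr^\top-D\phi^\top\mathsf PW^\top$, so they are bounded and Lipschitz in $x$. The estimates therefore pass from the Euler schemes to the true dynamics:
$$\begin{aligned}\zeta_x^i(t)\cdot\zeta_x^j(s)&\simeq\pi^i(t)\cdot\pi^j(s)\;\partial_XG(x_1^i(t)\cdot x_1^j(s),q),\\ \zeta_\theta^i(t)\cdot\zeta_\theta^j(s)&\simeq\sigma\,\pi^i(t)\cdot\pi^j(s)\;\partial_YG(x_1^i(t)\cdot x_1^j(s),q),\\ \operatorname{proj}_{\mathcal S}\zeta_x^i&\simeq0.\end{aligned}\tag{4.11}$$

**Decomposition of the adjoint.** For a bounded pair $f$, put
$$\mathsf v^i(f)=(f_0(0)+f_1(0))z^i+\sum_b\int f_b(s)F_b^i(s)\,ds.$$
This vector lies within $O(\kappa)$ of $\mathcal S$. By (4.9) and (4.10),
$$x_a^i(t)\simeq\mathsf v^i(\mathsf R_a(t)),\qquad\mathsf v^i(f)\cdot\mathsf v^j(\tilde f)\simeq\mathbf 1_{i=j}[f,\tilde f],\qquad\mathsf PW^\top\mathsf v^i(f)\simeq\sum_b\int f_b\,\phi_b^i.$$
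We claim that
$$\pi^i(t)\simeq\mathsf v^i(\Lambda(t))+\pi_\perp^i(t),\qquad\pi_\perp^i(t)=\int R_1(\tau,t)\zeta_x^i(\tau)\,d\tau.\tag{4.12}$$

Drop the index $i$ and introduce the bounded operator $\mathcal D=D_x\phi^\top\mathsf PW^\top-2\hat\mu'x_1x_1^\top$. Equation (2.5) gives
$$\pi(t)\simeq R_1(T,t)\,\mathsf v\big(\mathsf R_1(T)-\mathsf R_0(T)\big)+\int R_1(\tau,t)\,\mathcal D(\tau)\pi(\tau)\,d\tau+\pi_\perp(t).$$
The last line of (4.11) implies $\mathcal D\pi_\perp\simeq0$. Differentiating the identity $\phi\cdot\phi'=G$ gives $D_x\phi(\tau)^\top\phi_b(s)\simeq G'_{1b}(\tau,s)x_b(s)$, and hence $\mathcal D(\tau)\mathsf v(\Lambda(\tau))\simeq\mathsf v(\mathsf J(\tau))$. By (4.3), the right side of (4.12) thus satisfies the same equation as $\pi$, up to $O(\kappa)$. Gronwall's lemma proves the claim.

The two terms in (4.12) are orthogonal up to $O(\kappa)$. By (4.11), $\pi^i(t)\cdot\pi^j(s)$ approximately solves (4.4) for $i=j$, and a homogeneous Volterra equation for $i\ne j$. Also $D_\theta\phi(t)^\top\phi_b(s)\simeq\dot G_{1b}(t,s)\theta_b$. Inserting (4.12) in (2.5) therefore gives
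$$\nabla L(\theta;z^i)\simeq A\theta+B\theta^*+\int\zeta_\theta^i.$$
With $\xi^i=\nabla L(\theta;z^i)-A\theta-B\theta^*$, we conclude that
$$\pi^i(t)\cdot\pi^j(s)\simeq\mathbf 1_{i=j}\Pi(t,s),\qquad\xi^i\cdot\xi^j\simeq\mathbf 1_{i=j}\,\sigma N.\tag{4.13}$$

Since $|\mathbb E_z\xi|^2=\mathbb E_{z^1,z^2}\,\xi^1\cdot\xi^2$, we have $\mathbb E_z\nabla L-A\theta-B\theta^*\to0$ in probability. By (4.10), $\mathbb E_zL\to\ell$. All these quantities are bounded on $\mathcal G$. Integrating along segments in a plane containing $\theta^*$ identifies $A\theta+B\theta^*$ with $\nabla\ell$. This gives $A=2\partial_q\ell$ and $B=\partial_m\ell$ for $q>m^2$, and for $q=m^2$ by continuity.

### 4.6 Controls that depend on the field

Conditioning on $W$ in Sections 4.4–4.5, Markov's inequality provides a set $\mathcal A_\theta\subset\mathcal G$ of probability at least $\frac12$ on which
$$|\mathbb E_z\xi|+\mathbb E_z\big||\xi|-\sqrt{\sigma N}\big|\le K\sqrt\kappa,\qquad\|\mathbb E_z\psi\psi^\top\|\le K\kappa.$$
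Here $\psi$ is any of $\phi_0(t),\phi_1(t),\pi(t)$. The second bound follows from $\|\mathbb E_z\psi\psi^\top\|_F^2=\mathbb E(\psi^1\cdot\psi^2)^2$, together with (4.10) and (4.13).

Take a $1/d$-net of $\mathcal B$, with at most $(Kd)^{d_\theta}$ points. By isoperimetry, the following holds with probability at least $1-e^{-cd}$. We have $W\in\mathcal G$, and for every net point $\theta$,
$$W=W'+U,\qquad W'\in\mathcal A_\theta,\qquad\|U\|_F^2\le K\log d.$$

The perturbation $U$ is not small, but a fresh trajectory barely probes it. Use primes for quantities computed with $W'$. Gronwall's lemma, applied to (2.4) and then to (2.5), gives
$$|\nabla L-\nabla L'|\le K\int\big(|U\phi'_0|+|U\phi'_1|+|U^\top\pi'|\big)\,dt.$$
Neither $U$ nor $W'$ depends on $z$. So each term in the integrand has mean square at most $\|U\|_F^2\,\|\mathbb E_z\psi'\psi'^\top\|\le K\kappa\log d$.

In the variable $\theta$, $\xi$ is Lipschitz and $\sqrt N$ is $\frac12$-Hölder. Hence, on all of $\mathcal B$,
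$$|\mathbb E_z\xi|+\mathbb E_z\big||\xi|-\sqrt{\sigma N}\big|\le\rho^2,\qquad\rho^2:=K\sqrt{\kappa\log d}.\tag{4.14}$$

It remains to make the error relative. For $|\delta|\ge\rho$, (4.14) gives relative error at most $\rho$. Both $L$ and $\ell$ are minimal at $\theta^*$, so $\xi(\theta^*;z)=0$. For unit $v$, the function
$$\Xi(t,v;z)=\frac{\xi(\theta^*+tv;z)}t=\int_0^1D_\theta\xi(\theta^*+\tau tv;z)\,v\,d\tau\tag{4.15}$$
is then bounded and $K$-Lipschitz in $(t,v,z)$ on $\mathcal G$. This proves the Lipschitz claim of the theorem.

Letting $d\to\infty$ at fixed values of $t$ shows that $\sqrt{\sigma N(\theta^*+tv)}/t$ is also $K$-Lipschitz in $t$. For $|\delta|<\rho$, compare $t=|\delta|$ with $t=\rho$. The relative error is again at most $K\rho$. Finally, $K\rho=O(d^{-1/12}\log^{1/4}d)\le\varepsilon_d$. This completes the proof of Theorem 1. ∎

### 4.7 Global structure of the equations

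One epoch requires solving (4.2) forward, solving (4.3)–(4.4) backward, and applying (4.7). Only two numbers pass to the next epoch.

The functions $\Lambda_0,\Lambda_1,\Pi$ play the roles of the equal-epoch $R_{\pi x},R_{\pi y},C_{\pi\pi}$ of [1]. The kernels $M_R^\theta(\alpha,\alpha)$, $V(\alpha)$ and $M_C^\theta(\alpha,\alpha)$ of that paper correspond to $-A/\sigma$, $-B/\sigma$ and $N/\sigma$. No quantity that couples different epochs is needed.

## 5 Learning curves

From now on we assume $g_{11}>0$, as in (2.3) with $g_1>0$, except where stated. We write $\succeq$ for the positive semidefinite order on kernels.

**Lemma 3.**

1. *$\ell\ge c\Delta$ on $\mathcal B$.*
2. *If $q>0$ and $\tilde\Pi\succeq0$ is continuous with $\tilde\Pi(T,T)>0$, then $\iint\tilde\Pi\,\dot G_{11}>0$.*
3. *For $m\ge0$, and also when $g_{11}=0$, $\;-B\ge T^2R_0(T,0)R_1(T,0)\sum_kk\,g_{1k}m^{k-1}$.*

*Proof.* The kernels $C$ and $\Pi$ are limits of Gram kernels. The Schur product theorem gives $G_{ab}\succeq g_{11}Q_{ab}C_{ab}$. Iterating (4.2), for every $J$,
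$$C_{ab}(t,s)\succeq R_a(t,0)R_b(s,0)\sum_{j\le J}\frac{(g_{11}Q_{ab}\,ts)^j}{j!^2}.\tag{5.1}$$
Take $J=1$ and write $\rho_a=R_a(T,0)$. Then $2\ell\ge(\rho_1-\rho_0)^2+g_{11}T^2|\rho_1\theta-\rho_0\theta^*|^2$, which implies part 1.

We also have $\dot G_{11}\succeq g_{11}C_{11}$. If the integral in part 2 vanished, (5.1) would force $\tilde\Pi$ to annihilate every function $R_1(t,0)t^j$. These span a dense subspace of $L^2$, so $\tilde\Pi=0$, a contradiction.

For $m\ge0$, (4.2) preserves positivity, so $C_{10}(t,s)\ge R_1(t,0)R_0(s,0)$. The component $b=0$ of (4.3) then has a nonnegative kernel, so $-\Lambda_0(t,s)\ge R_1(T,t)R_0(T,s)$. Inserting both bounds in (4.5) gives part 3. ∎

### 5.1 The critical learning rate

At the teacher, $m=q=1$, the forward quantities do not depend on $a,b$, and we drop these indices. Define the operator
$$(\mathcal Vf)(t,s)=\iint R(t',t)R(s',s)G'(t',s')f(t',s')\,dt'ds'$$
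and let $\mathcal V^*$ be its $L^2$ adjoint. With $R_T=R(T,\cdot)$, set
$$\Gamma=(1-\mathcal V)^{-1}(R_T\otimes R_T),\qquad E=(1-\mathcal V^*)^{-1}\dot G.$$
Viewing $\Gamma$ and $E$ as integral operators, put
$$h=\iint\Gamma\,\dot G,\qquad\nu=\operatorname{Tr}(\Gamma E\Gamma E),\qquad h_\parallel=\frac{d^2}{dm^2}\ell(m,m^2)\Big|_{m=1}.$$
Finally, let
$$\lambda_\parallel=(1-\gamma h_\parallel)^2,\qquad\lambda_\perp=(1-\gamma h)^2+\gamma^2\sigma\nu,\qquad\lambda=\max(\lambda_\parallel,\lambda_\perp),$$
$$\boxed{\;\eta_c=\sigma\min\Big\{\frac2{h_\parallel},\ \frac{2h}{h^2+\sigma\nu}\Big\}.\;}\tag{5.2}$$

**Theorem 4.** *We have $h,h_\parallel>0$ and $\nu\ge h^2$. The fixed point $(1,0)$ of $\Psi$ is linearly stable for $0<\eta<\eta_c$ and unstable for $\eta>\eta_c$.*

*(a) Suppose $\eta<\eta_c$ and $\Psi^\alpha(0,1)\to(1,0)$. Fix a small $\epsilon>0$. Whp, $(m(\alpha),\omega(\alpha))$ stays within $\epsilon$ of this orbit for all $\alpha\ge0$, and*
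$$\Delta(\alpha)\le K(\lambda+\epsilon)^\alpha\ \ \text{for all }\alpha\ge0,\qquad\Delta(\alpha)\ge c(\lambda_\perp-\epsilon)^\alpha\ \ \text{for }\alpha\le e^{\sqrt d}.$$
*Here $c,K$ may depend on $\epsilon$ and $\eta$.*

*(b) Suppose $\lambda_\perp>1$. In a fixed neighborhood of $\theta^*$, a quadratic form comparable to $\Delta$ grows by a fixed factor greater than one at every good epoch.*

*Proof.* **Local expansion.** Use coordinates $(u,\omega)$ with $u=m-1$, so that $\Delta=u^2+\omega$. At the teacher, (4.3) is solved by $\Lambda_1=-\Lambda_0=\Gamma$. Thus $A=h$ and $\Pi=0$ there. Since $\ell$ and $N$ are smooth, nonnegative and zero at the teacher,
$$2\ell=h_\parallel u^2+h\omega+O(\Delta^{3/2}),\qquad N=\nu_\parallel u^2+\tilde\nu\,\omega+O(\Delta^{3/2})$$
for some $\nu_\parallel,\tilde\nu$.

Lemma 3(1) gives $h,h_\parallel>0$. On the line $\omega=0$, we have $\Pi=u^2\tilde\Pi+O(|u|^3)$ with $\tilde\Pi\succeq0$. Since $\Pi(T,T)=2\ell$, also $\tilde\Pi(T,T)=h_\parallel$. Lemma 3(2) gives $\nu_\parallel>0$.

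To compute $\tilde\nu$, take $q=1$, where $\omega=2(1-m)+O(\omega^2)$ and $C_{00}=C_{11}=C$. Differentiating (4.2) in $m$ shows that $\partial_mG_{10}$ at the teacher solves $E=\dot G+\mathcal V^*E$. Hence $G_{10}=G-(1-m)E+O(\omega^2)$. Moreover $\Lambda_1=\Gamma+O(\omega)$ and $\Lambda_0=-\Gamma+O(\omega)$. The part of the bracket computed with $G$ is quadratic in $\Lambda_0+\Lambda_1=O(\omega)$. Therefore
$$[\Lambda(t),\Lambda(s)]=\omega\,(\Gamma E\Gamma)(t,s)+O(\omega^2).$$
By (4.4) and (4.5),
$$\tilde\nu=\langle\dot G,(1-\mathcal V)^{-1}\Gamma E\Gamma\rangle=\langle E,\Gamma E\Gamma\rangle=\nu.$$

Both $\mathcal V$ and $\mathcal V^*$ preserve positive semidefinite kernels, so $\Gamma\succeq R_T\otimes R_T$ and $E\succeq0$. It follows that $\nu\ge\langle R_T,ER_T\rangle^2=h^2$.

We have $\Psi_1=m-\gamma\partial_u\ell$, with the derivative taken at fixed $\omega$. The Jacobian of $\Psi$ at the teacher is thus triangular, with eigenvalues $1-\gamma h_\parallel$ and $\lambda_\perp$. This gives (5.2).

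**Finite dimension.** At a good epoch, up to errors $O((\sqrt\Delta+\varepsilon_d)\Delta)$,
$$u_+^2=\lambda_\parallel u^2,\qquad\omega_+=\lambda_\perp\omega+\gamma^2\sigma\nu_\parallel u^2.$$
Choose a small $w>0$, and set $V=u^2+w\omega$ and $\tilde V=wu^2+\omega$. In a small enough fixed neighborhood of the teacher, good epochs satisfy
$$V_+\le(\lambda+\epsilon/2)V,\qquad\tilde V_+\ge(\lambda_\perp-\epsilon)\tilde V.$$
The second inequality uses $\nu_\parallel>0$, and it proves (b).

For (a), take $\mathcal B$ large enough to contain the orbit in its interior. By Corollary 2, whp SGD follows the orbit up to a fixed epoch $\alpha_0$, at which it is well inside this neighborhood.

Every epoch, good or bad, satisfies $V_+\le KV$. With $j=\lfloor d^{1/4}\rfloor$,
$$\mathbb E[V_+^j\mid\text{past}]\le\big((\lambda+\epsilon/2)^j+K^je^{-d^{4/5}}\big)V^j\le(\lambda+\epsilon)^jV^j.$$
So $\big(V(\alpha)/(\lambda+\epsilon)^\alpha\big)^j$, stopped on leaving the neighborhood, is a nonnegative supermartingale. By the maximal inequality, except with probability $2^{-j}$,
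$$V(\alpha)\le2V(\alpha_0)(\lambda+\epsilon)^{\alpha-\alpha_0}\quad\text{for all }\alpha\ge\alpha_0.$$
In particular the neighborhood is never left. This proves the tracking statement and the upper bound.

By Lemma 3(2), $N>0$ whenever $\omega>0$, so $\omega$ remains positive along the orbit. Whp all epochs up to $e^{\sqrt d}$ are good, and the inequality for $\tilde V$ gives the lower bound. ∎

When $\lambda_\perp\ge\lambda_\parallel$, the two rates in (a) match. The best transverse contraction over all learning rates is $\sigma\nu/(h^2+\sigma\nu)$, which is at least $\sigma/(1+\sigma)$.

### 5.2 Short and long observation windows

**Theorem 5.** *Consider the algorithm (2.6).*

*(a) There are $T_0,c_0>0$ such that the hypotheses of Theorem 4(a) hold whenever $T\le T_0$ and $0<\gamma\le c_0/T^2$. SGD then recovers $\theta^*$ exactly, whp.*

*(b) In the model (2.3), fix $g_1>0$ and a sufficiently large $T$. For all sufficiently small $g_2\ge0$ and $\gamma>0$, whp*
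$$|m(\alpha)|\le e^{-\sqrt{g_1}\,T/3}\quad\text{for all }\alpha\le e^{\sqrt d}.$$

*Proof of (a).* The constants here are uniform in $T\le1$. On $\mathcal G$, we have $D_\theta x_1(T)=TD_\theta r(z,\theta)+O(T^2)$. Integrating from $\theta^*$ to $\theta$ gives
$$x_1(T)-x_0(T)=T\big(r(z,\theta)-r(z,\theta^*)\big)+O(T^2|\delta|).$$
Write $f=\partial_YG(1,\cdot)$ and let $d\to\infty$ at fixed $(m,q)$. The law of large numbers and Theorem 1 give
$$\delta\cdot\nabla\ell=T^2\big\{f(m)\Delta+(f(q)-f(m))(q-m)\big\}+O(T^3\Delta),\qquad|\nabla\ell|^2+\sigma N\le KT^4\Delta.$$
For $m\ge0$ the expression in braces is at least $g_{11}\Delta$, because $f$ is nondecreasing on $[0,\infty)$. Under $\Psi$, for small $T$ and $\gamma T^2$,
$$\Delta_+=\Delta-2\gamma\,\delta\cdot\nabla\ell+\gamma^2(|\nabla\ell|^2+\sigma N)\le(1-c\gamma T^2)\Delta.$$
Since $|A|\le KT^2$ and $B\le0$, the condition $m\ge0$ is preserved. The orbit of $(0,1)$ therefore converges. The same inequality near the teacher gives $\lambda<1$.

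*Proof of (b).* First take $g_2=0$. Then (5.1) with $J=\infty$ is an equality, and (4.1) can be integrated. With $I_0$ the modified Bessel function, define
$$S(Y)=\sum_j\frac{(g_1T^2Y)^j}{j!^2}=I_0(2T\sqrt{g_1Y}),\qquad Z(Y)=\sum_jw_j\frac{(g_1T^2Y)^j}{j!^2},$$
where $w_j=\mathbf 1_{j=0}+2T/(2j+1)$. One finds $R_a(T,0)^{-2}=Z(Q_{aa})$, and the loss is explicit:
$$\ell(m,q)=\frac{S(1)}{2Z(1)}+\frac{S(q)}{2Z(q)}-\frac{S(m)}{\sqrt{Z(1)Z(q)}}.\tag{5.3}$$

Work in the region $|m|\le1/16$, $q\le2$. We have
$$|S(m)|\le e^{\sqrt{g_1}T/2},\qquad|S'(m)|\le g_1T^2e^{\sqrt{g_1}T/2},\qquad0\le Z'(q)\le g_1T^2Z(q),\qquad Z(q)\ge1.$$
For large $T$, also $Z(1)\ge e^{1.9\sqrt{g_1}T}$. Differentiating (5.3) gives
$$|B|+|A-(S/Z)'(q)|\le2g_1T^2e^{-0.45\sqrt{g_1}T}.\tag{5.4}$$

To bound $(S/Z)'$ from below, let $J$ have law $p_j\propto(g_1T^2q)^j/j!^2$, so that $Z/S=\mathbb Ew_J$. The sequence $w_j$ decreases, with $w_j-w_{j+1}\ge T/(j+1)^2$. Therefore
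$$-(Z/S)'=-\frac{\operatorname{Cov}(J,w_J)}q\ge\frac1q\sum_jp_jp_{j+1}(w_j-w_{j+1})\ge g_1T^3\sum_j\frac{p_j^2}{(j+1)^4}.$$
Since $\mathbb EJ^2=g_1T^2q$, at least half the mass of $J$ lies on $j\le2\sqrt{g_1}T$. By Cauchy–Schwarz, the last sum is at least $cT^{-5}$, where $c$ depends only on $g_1$. As $Z/S\le1+2T$, we obtain $(S/Z)'\ge cT^{-4}$. The case $q=0$ follows by continuity.

Put $\bar m=e^{-\sqrt{g_1}T/3}$. For large $T$, (5.4) now shows that $A$ is bounded below by a positive constant and that $|B|\le\frac12\bar mA$. By continuity, $A$ stays positive and $|B|\le\frac34\bar mA$ for small $g_2$.

On the rectangle $|m|\le\bar m$, $0\le\omega\le\frac32$, and for $\gamma A\le1$,
$$|\Psi_1|\le\bar m(1-\gamma A/4),\qquad\Psi_2\le\tfrac32(1-\gamma A)+\gamma^2\sigma N.$$
For small $\gamma$, the rectangle is thus mapped into itself with a margin independent of $d$. It contains the initial state whp, and Corollary 2 concludes the proof. ∎

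In the trap, the two endpoints are nearly uncorrelated. The student lowers the loss by shrinking its own activity, and this effect dominates the exponentially weak signal $B$.

### 5.3 Fixed norm, finite datasets and sign symmetry

Fixing the norm removes the trap.

**Theorem 6.** *Let $T>0$ be arbitrary, and let $\gamma>0$ be smaller than a constant independent of $d$.*

*(a) The online algorithm (3.1) satisfies, whp, $\Delta(\alpha)\le K(1-c\gamma)^\alpha$ for all $\alpha\ge0$.*

*(b) There is $n_0$, independent of $d$, such that the same holds for descent on $L_n$ with any $n\ge n_0$.*

*(c) Suppose instead that $G$ is even in $Y$ and $g_{12}>0$. Whp, the online algorithm first reaches $|m|\ge\frac12$ at an epoch between $c\log d$ and $K\log d$, with $c,K$ depending on $\gamma$. It then converges exponentially to $\theta^*$ or $-\theta^*$.*

*Proof of (a).* Let $b(m)=-B(m,1)$. By Lemma 3(3) and continuity, $b\ge b_0>0$ on $[-m_0,1]$ for some $0<m_0<\frac12$. On this interval $|\delta|\le2\sqrt{1-m^2}$.

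Suppose the component of $\xi$ along $\theta^*-m\theta$ is at most $b_0|\delta|/4$ in size, as it is at good epochs. Then
$$-\theta^*\cdot g\ge\tfrac12b_0(1-m^2)\ge\tfrac14b_0(1-m),\qquad|g|^2\le K(1-m).$$
Since $m_+\sqrt{1+\gamma^2|g|^2}=m-\gamma\theta^*\cdot g$, for small $\gamma$ we get
$$1-m_+\le(1-\gamma b_0/8)(1-m).\tag{5.5}$$
Whp $m(0)\ge-m_0$, and a fixed number of good epochs brings $\theta$ near $\theta^*$. The supermartingale argument of Theorem 4, with $V=\Delta=2(1-m)$, then covers all later epochs.

*Proof of (b).* We use a uniform gradient bound of the kind developed in [17]. Fix $W$ as in Theorem 1. For fixed $t$ and unit $v,v'$, the variables $v'\cdot\Xi(t,v;z_i)$ from (4.15) are independent and sub-Gaussian with variance proxy $K/d$. Their means are at most $\varepsilon_d$ in size.

Their average deviates from its mean by more than $\epsilon$ with probability at most $2e^{-cnd\epsilon^2}$. They are $K$-Lipschitz in $(t,v,v')$, and an $\epsilon$-net for these variables has at most $(K/\epsilon)^{2d_\theta+1}$ points. So if $n\ge K\epsilon^{-2}\log(1/\epsilon)$, then whp
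$$|\nabla L_n-\nabla\ell|\le K\epsilon|\delta|\quad\text{on all of }\mathcal B.$$
For small fixed $\epsilon$, (5.5) therefore holds at every step.

*Proof of (c).* Now $b$ is odd, and Lemma 3(3) gives $b(m)\ge cm$ on $[0,1]$. In particular $b_1=b'(0)>0$. At good epochs, $|m_+|\le(1+K\gamma)|m|+K\varepsilon_d$. Since $|m(0)|\le\varepsilon_d$ whp, at least $c\log d$ epochs are needed.

For the upper bound we couple two runs, in the spirit of [18]. Write $\theta(0)=m\theta^*+\sqrt{1-m^2}\,v$, where $v\perp\theta^*$ is independent of $m$. The two runs share $W$, $v$ and the data, but have independent initial values of $m$. Let $y$ be the difference of their controls, and put $\tau=y\cdot\theta^*$. Suppose both runs lie in a band $|m|\le\beta$, with $\beta$ small.

The tangential gradient of $\ell$ is $-b(m)(\theta^*-m\theta)$. Its difference between the runs is $-b_1\tau\theta^*+O(\beta|y|)$.

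The function $\mathbb E_z\xi$ is $O(\varepsilon_d)$ on $\mathcal B$ and has bounded second derivatives. Its first derivative is therefore $O(\sqrt{\varepsilon_d})$ on the unit ball. The difference of the two tangential noises is $K|y|$-Lipschitz in $z$. By Lévy's inequality, its components along $\theta^*$ and $y$ are $O(\sqrt{\varepsilon_d}\,|y|)$, except with probability $e^{-\sqrt d}$.

The update (3.1) differs from $\theta-\gamma g$ by a term with Lipschitz constant $O(\gamma^2)$. With $\epsilon=\beta+\gamma+\sqrt{\varepsilon_d}$, we obtain
$$\tau_+=(1+\gamma b_1)\tau+O(\gamma\epsilon|y|),\qquad|y_+|^2=|y|^2+2\gamma b_1\tau^2+O(\gamma\epsilon|y|^2).$$
Let $\chi=\tau^2/|y|^2$. For $\chi\ge\frac12$,
$$\chi_+=\chi\big(1+2\gamma b_1(1-\chi)+O(\gamma\epsilon)\big).$$
For small $\epsilon$, the cone $\chi\ge\frac12$ is thus preserved, and in it $|\tau_+|\ge(1+\gamma b_1/2)|\tau|$.

Whp the runs start in the cone with $|\tau|\ge1/d$. Since $|\tau|\le2\beta$ in the band, whp they cannot both remain there for $K\log d$ epochs. Let $p$ be the probability that one run remains, given $W$, $v$ and the data. We have shown $\mathbb Ep^2\to0$, and hence $\mathbb Ep\to0$.

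The controls $\pm\theta^*$ generate the same data, so we may assume the run exits with $m>\beta$. Part (a) then applies with $b_0=c\beta$, provided $\gamma$ is chosen small after $\beta$. ∎

## 6 Conclusions and Perspectives

In the model of [1], the inference dynamics has memory, but the training dynamics closes on two numbers. Our description of the gradient holds for all controls at once, with an error proportional to the distance from the teacher. These two properties turn the mean field solution into statements about arbitrarily long training at finite dimension, and about training on reused data.

The proofs assume a polynomial covariance and noiseless inference, and the exponent $1/13$ is not optimized. Three questions remain:

- For unconstrained SGD at intermediate windows, Theorem 4(a) makes convergence of the planar orbit sufficient for recovery. We do not determine when that orbit converges, nor whether the trap persists for large $g_2$.
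- When $\lambda_\perp\le1<\lambda_\parallel$, we prove instability only for the limiting map.
- Theorem 6(b) shows that a dimension-independent number of trajectories suffices. It does not give the sharp threshold in $n$.

## References

1. P. Urbani, *Theory of learning of high-dimensional controlled non-linear dynamical systems (I): models and methods*, arXiv:2606.07247.
2. R. T. Q. Chen, Y. Rubanova, J. Bettencourt, D. Duvenaud, *Neural ordinary differential equations*, NeurIPS (2018).
3. H. Sompolinsky, A. Crisanti, H.-J. Sommers, *Chaos in random neural networks*, Phys. Rev. Lett. 61 (1988).
4. G. Ben Arous, A. Guionnet, *Large deviations for Langevin spin glass dynamics*, Probab. Theory Relat. Fields 102 (1995).
5. S. J. Fournier, P. Urbani, arXiv:2306.01477 and arXiv:2511.09679.
6. L.-P. Chaintron, L. Chizat, J. Maass, arXiv:2603.18168 and arXiv:2610.41514.
7. M. Diaz-Ortiz Jr, C. Keup, P. Rotondo, A. Ingrosso, *How recurrent networks learn from many patterns: a forward–backward dynamical mean-field theory*, arXiv:2612.24853.
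8. D. Saad, S. A. Solla, *On-line learning in soft committee machines*, Phys. Rev. E 52 (1995).
9. G. Ben Arous, R. Gheissari, A. Jagannath, *Online stochastic gradient descent on non-convex losses from high-dimensional inference*, arXiv:2003.10409.
10. K. A. Chandrasekher, A. Pananjady, C. Thrampoulidis, *Sharp global convergence guarantees for iterative nonconvex optimization: a Gaussian process perspective*, arXiv:2109.09859.
11. E. Bolthausen, Commun. Math. Phys. 325 (2014); M. Bayati, A. Montanari, IEEE Trans. Inf. Theory 57 (2011).
12. G. Yang, *Tensor Programs II: neural tangent kernel for any architecture*, arXiv:2006.14548.
13. F. Benning, *A distributional view of high dimensional optimization*, arXiv:2507.16315.
14. J. M. Mikhaeil, Z. Monfared, D. Durstewitz, *On the difficulty of learning chaotic dynamics with RNNs*, arXiv:2110.07238.
15. M. T. Brolly, *Stochasticity and probabilistic trajectory scoring are essential for data-driven closures of chaotic systems*, arXiv:2603.28671.
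16. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press (2018); M. Ledoux, *The Concentration of Measure Phenomenon*, AMS (2001).
17. S. Mei, Y. Bai, A. Montanari, *The landscape of empirical risk for nonconvex losses*, Ann. Statist. 46 (2018).
18. C. Jin, R. Ge, P. Netrapalli, S. M. Kakade, M. I. Jordan, *How to escape saddle points efficiently*, ICML (2017).
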